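\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MThm}{Main Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{The higher hulls of knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$th hull of a link in space is the set of points through which every plane is cut at least $2n$ times. We determine, up to a factor of four in $n$, which link types force this set to be non-empty. If $u$ is the hull number of a link, and $w$ is the least number of strings that suffices to assemble it from trivial tangles, then $u \le w \le 4u-3$. The case $u=1$ is the second hull theorem of Cantarella, Kuperberg, Kusner and Sullivan. It follows that the hull number of a knot is comparable to its tree-width, and to its bridge number if the knot has no essential tangle decomposition.
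\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

We would like to know what it is about a knot type that forces all of its representatives to wrap many times around some point of space. The F\'ary--Milnor theorem says that a knotted curve turns around at least twice. Cantarella, Kuperberg, Kusner and Sullivan~\cite{ckks} showed that it also goes twice around a single point, in the sense that it cuts every plane through that point at least four times.

They defined higher hulls in the same way, and raised the problem of which knots must have them. Bridge number is the obvious candidate for an answer, but it is too large. Izmestiev~\cite{izm} showed that it fails even for torus links, and that nevertheless the $(p,q)$ torus link with $p<q$ has at least $p/2$ non-empty hulls. We will give an answer for all links, up to a factor of four.

Throughout, $L$ is a link type and $K \subset \mathbf{R}^3$ is a polygonal link of type $L$. We count intersections as in~\cite{ckks}.

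\begin{Def}
Let $P$ be a plane. If $P$ contains a component of $K$, its \textit{cutting number} is infinite. Otherwise each component of $K \cap P$ is a point or an arc. It counts once if $K$ passes through it from one side of $P$ to the other, and twice if $K$ returns to the same side. The cutting number is the total, which is even.
\end{Def}

\begin{Def}
The \textit{$n$th hull} $h_n(K)$ is the set of points $p$ such that every plane through $p$ has cutting number at least $2n$. The \textit{hull number} $u(L)$ is the largest $n$ such that $h_n(K) \neq \emptyset$ for every $K$ of type $L$.
\end{Def}

Thus $u(L) \geq 1$, and $u(L) \le n$ exactly when there is a representative for which every point of space lies on a plane of cutting number at most $2n$. Allowing $C^1$ representatives would not change $u(L)$. Indeed, a fine inscribed polygon, chosen so that non-planar components stay non-planar, has the same link type and cuts no plane more often.

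A \textit{tangle} is a ball together with a properly embedded compact 1-manifold, which may have closed components. Tangles are considered up to orientation-preserving homeomorphism. A tangle is \textit{trivial} if it consists of arcs, possibly none, which are simultaneously parallel into the boundary. If a properly embedded disk, transverse to the 1-manifold, cuts a tangle into two tangles, we call it a \textit{sum} of these two.

\begin{Def}
The tangles of \textit{width at most $N$} form the smallest class which contains the trivial tangles with at most $2N$ endpoints, and which contains a sum of two of its members whenever that sum has at most $2N$ endpoints. The \textit{tangle width} $w(L)$ is the least $N$ such that a ball containing $K$ in its interior is a tangle of width at most $N$.
\end{Def}

For example, $w(L)$ is at most the bridge number, and Conway's algebraic links have $w(L) \le 2$. This is a variant of familiar notions: the $n$-algebraic links of Przytycki and Tsukamoto~\cite{pt}, the sphere-decompositions of de Mesmay, Purcell, Schleimer and Sedgwick~\cite{mpss}, and the spherewidth of Lunel and de Mesmay~\cite{ldm}.

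Our result is that this topological quantity controls the hull number.

\begin{MThm}
Every link $L$ satisfies
\[ u(L) \le w(L) \le 4u(L) - 3 . \]
\end{MThm}

Section~\ref{slabsect} describes how to move a disk across a convex polyhedron while keeping its intersection with $K$ small. In Section~\ref{cellsect} we use this to prove the second inequality, by repeatedly cutting a convex cell near a centerpoint of its endpoints. Keeping boundaries small by cutting them in a balanced way is a standard method for building tree decompositions~\cite{rs}. Centerpoints were used to find separators in~\cite{mttv}, and Pardon~\cite{pardon} bounded distortion by cutting boxes around a knot. Section~\ref{lastsect} proves the first inequality and compares the hull number with tree-width and bridge number.

The coefficient in the first inequality is the best possible. Let $L$ consist of $k$ parallel round circles and $4k$ small rings, each encircling all $k$ of them. A ring around $k$ parallel strings is a sum of trivial tangles with $k+1$ strings and one string. Stacking these tangles and closing up shows that $w(L) \le k+1$.

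For the hull number we use Helly's theorem, as in~\cite{izm}. Take any representative of $L$. A plane of cutting number less than $2k$ meets fewer than $k$ components, so it misses a circle and a ring. Every circle links every ring, so all the components which it misses lie on one side of it. Their convex hull is therefore disjoint from the plane. Any four of these convex hulls contain a common ring, so some point lies in all of them. This point is in the $k$th hull, and $u(L) \geq k$.

We have not determined the best coefficient in the second inequality. Proposition~\ref{tetprop} shows that it is at least $4/3$, so the two invariants are not equal in general.

\section{Sweeping across a light slab}
\label{slabsect}

Fix a polygonal link $K$ and an integer $n \geq 1$.

\begin{Def}
A \textit{slab} is a set $\{\alpha \le z \le \beta\}$, where $z$ is a non-constant affine function and $\alpha < \beta$. Its two boundary planes are its \textit{walls}. The slab is \textit{light} if every plane $\{z=t\}$ with $\alpha \le t \le \beta$ has cutting number at most $2n$.
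\end{Def}

Every plane $\{z=0\}$ of cutting number at most $2n$ lies in the interior of a light slab. To see this, choose $\epsilon>0$ so that $K$ has no vertices with $0 < |z| \le \epsilon$. For $0<t\le\epsilon$, the plane $\{z=t\}$ is transverse to $K$, and meets it once for each time $K$ leaves $\{z=0\}$ on the upper side. This is at most the cutting number of $\{z=0\}$. The same holds on the lower side.

We say that a convex polyhedron $C$ is \textit{transverse} to $K$ if the points of $K \cap \partial C$ are transverse intersections of the interior of an edge of $K$ with the interior of a face of $C$. We then regard $C$ as a tangle.

\begin{Lem}
\label{sweeplem}
Let $C$ be a convex polyhedron transverse to $K$, and let $X = K \cap \partial C$. Let $\{a \le z \le b\}$ be a light slab whose walls meet the interior of $C$ and contain no vertex of $K$ and no point of $X$. Then there are properly embedded disks $\Delta_0, \dots, \Delta_r$ in $C$, with $\Delta_j$ cutting $C$ into a lower tangle $A_j$ and an upper tangle $B_j$, such that:
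\begin{enumerate}
\item $\Delta_0 = C \cap \{z=a\}$ and $\Delta_r = C \cap \{z=b\}$;
\item each $\Delta_j$ meets $K$ transversely in at most $2n$ points;
\item for each $j \geq 1$, either $A_j \cong A_{j-1}$ and $B_j \cong B_{j-1}$, or $A_j$ is a sum of $A_{j-1}$ and a trivial one-string tangle and $B_{j-1}$ is a sum of $B_j$ and a trivial one-string tangle;
\item $|X \cap A_j| - |X \cap A_{j-1}|$ is $0$ or $1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Call $t \in (a,b)$ \textit{critical} if $\{z=t\}$ contains a vertex of $K$ or a point of $X$. Between critical values, moving the level disk changes neither the two tangles nor the way $X$ is divided. So it is enough to pass one critical value $t$.

Let $D = C \cap \{z=t\}$. Each component $\sigma$ of $K \cap D$ is a point or an arc of the 1-manifold $K \cap C$. At each of the two ends of $\sigma$, this 1-manifold continues upward, continues downward, or stops on $\partial C$. We sort the components into four types:
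\begin{enumerate}
\item[(a)] there is a downward end and no upward end;
\item[(b)] there is one downward end and one upward end;
\item[(c)] both ends stop on $\partial C$;
\item[(d)] there is an upward end and no downward end.
\end{enumerate}

Choose disjoint regular neighborhoods $E_\sigma$ of the components in $D$. For small $\delta$, identify $C \cap \{|z-t| \le \delta\}$ with $D \times [-\delta,\delta]$, preserving levels. The part of $K$ in this slice lies in the columns $E_\sigma \times [-\delta,\delta]$. Each column contains one unknotted arc, made of $\sigma$ and at most two short straight tails. Cut each column of type (c) into two by a vertical disk which meets $\sigma$ once. Every column is now a trivial one-string tangle containing at most one point of $X$.

Start with the disk $D \times \{-\delta\}$ and push it across the columns one at a time. Take the types in the order (a), (b), (c), (d), with the two halves of a column of type (c) taken consecutively. When its turn comes, a column meets the lower tangle in a disk and the rest of the upper tangle in a disk. After the last column, an isotopy away from $K$ takes the disk to $D \times \{\delta\}$. This gives (3) and (4).

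It remains to count intersections with $K$. There are at most $2n$ at the beginning and at the end. The columns of type (a) lower this number, those of type (b) preserve it, and those of type (d) raise it. After the columns of type (a) it is equal to the number $m$ of components of type (b). The two halves of a column of type (c) raise it to $m+1$ and return it to $m$.

Each component of type (b) is an entire component of $K \cap \{z=t\}$. A component of type (c), if there is one, lies in yet another component of $K \cap \{z=t\}$. In that case $m+1$ is at most the cutting number of this plane, which is at most $2n$. This proves (2).
\end{proof}

The slab to be used will be selected by the centerpoint theorem.

\begin{Thm}[Rado~\cite{rado}]
\label{radothm}
If $X \subset \mathbf{R}^3$ is finite and non-empty, then there is a point $p$ in the convex hull of $X$ such that every closed half-space containing $p$ contains at least $|X|/4$ points of $X$.
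\end{Thm}

\section{How a link intersects a convex cell}
\label{cellsect}

\begin{Prop}
\label{mainprop}
If $n \geq 1$ and $h_{n+1}(K)$ is empty, then $w(L) \le 4n-3$.
\end{Prop}

\begin{proof}
Let $Q$ be a cube containing $K$ in its interior. Every point of $Q$ lies on a plane of cutting number at most $2n$, so the interiors of finitely many light slabs cover $Q$. If two of these slabs are parallel and meet, their union is a light slab. We may therefore assume that parallel slabs in the collection are disjoint. After moving the walls slightly inward, we may also assume that no wall contains a vertex of $K$ and that no point of $K$ lies on two walls.

A \textit{cell} is a polyhedron with non-empty interior obtained by intersecting $Q$ with some closed half-spaces bounded by walls. There are finitely many cells, and each is transverse to $K$. We claim that every cell with at most $8n-6$ endpoints has width at most $4n-3$. The cube is a cell with no endpoints, so this will prove the Proposition.

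Suppose the claim fails, and let $C$ be a counterexample which is minimal under inclusion. Put $X = K \cap \partial C$. Let $p \in C$ be the point given by Theorem~\ref{radothm}, or any point of $C$ if $X$ is empty. An open half-space which does not contain $p$ contains at most $\frac34(8n-6) = 6n - \frac92$ points of $X$, and hence at most $6n-5$.

We will use the following count several times. Suppose that a disk meets $K$ in at most $2n$ points and cuts off a part of $C$ containing at most $6n-5$ points of $X$. That part has at most $8n-5$ endpoints. The number of endpoints of a tangle is even, so
\begin{equation}
\label{count}
\text{the part cut off has at most $8n-6$ endpoints.}
\end{equation}

Let $\{\alpha \le z \le \beta\}$ be a slab of the collection with $\alpha < z(p) < \beta$. We choose a level $a$ and put $A = C \cap \{z \le a\}$, according to two cases.

If the wall $\{z=\alpha\}$ meets the interior of $C$, let $a = \alpha$. Then $A$ is a cell lying strictly below $p$, so it contains at most $6n-5$ points of $X$. By~\eqref{count} and the minimality of $C$, it has width at most $4n-3$.

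Otherwise $C$ lies in $\{z \geq \alpha\}$. Let $a$ be slightly larger than the minimum of $z$ on $C$. This minimum is attained on a vertex, an edge or a face of $C$. The vertices and edges of $C$ miss $K$, as do the faces of $Q$. Since parallel slabs are disjoint, $K$ can meet the bottom of $C$ only in a face lying in $\{z=\alpha\}$. Thus $A$ is a trivial tangle, made of short straight strings which start on $\{z=\alpha\}$, and possibly empty. Once more $X \cap A$ lies strictly below $p$, so $A$ contains at most $6n-5$ points of $X$. By~\eqref{count}, it has width at most $4n-3$.

In the same way choose $b \in (a,\beta]$ so that $B = C \cap \{z \geq b\}$ contains at most $6n-5$ points of $X$ and has width at most $4n-3$. The planes $\{z=a\}$ and $\{z=b\}$ miss $X$ and the vertices of $K$. So Lemma~\ref{sweeplem} applies, and gives tangles $A_j$ and $B_j$ with $A_0 = A$ and $B_r = B$.

Let $j$ be the first index for which $|X \cap B_j| \le 6n-5$. If $j=0$, we already know that $|X \cap A_j| \le 6n-5$. If $j>0$, then $|X \cap B_j| = 6n-5$ by part (4) of the Lemma, and again
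\[ |X \cap A_j| \le (8n-6) - (6n-5) = 2n-1 \le 6n-5 . \]
By~\eqref{count}, each of $A_0, \dots, A_j$ and each of $B_j, \dots, B_r$ has at most $8n-6$ endpoints. Now apply part (3) of the Lemma, working upward from $A_0$ and downward from $B_r$. It shows that $A_j$ and $B_j$ have width at most $4n-3$. The cell $C$ is their sum and has at most $8n-6$ endpoints, so it too has width at most $4n-3$. This is a contradiction.
\end{proof}

\begin{Coro}[The second hull theorem~\cite{ckks}]
\label{secondcoro}
Every representative of a non-trivial link has non-empty second hull.
\end{Coro}

\begin{proof}
If $h_2(K)$ is empty, then $w(L) \le 1$. By induction on the number of sums, a tangle of width at most one consists of at most one unknotted arc together with a trivial link split from it. So $L$ is trivial.
\end{proof}

\section{Proof of the Main Theorem}
\label{lastsect}

We must still construct a representative with empty $(N+1)$st hull when $w(L) \le N$. All of the planes which we use will be parallel to the $y$-axis, so the construction takes place in the $(x,z)$-plane.

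An \textit{open diagram} is a polygonal tangle diagram in this plane, made of a compact part and an even number of vertical rays which point downward. Its intersection with a large disk represents a tangle. The cutting number of a line is counted along the strands, just as for planes.

\begin{Def}
An open diagram is \textit{$N$-light} if there is a number $s$ such that every point of the plane lies on a line with slope in $[-s,s]$ and cutting number at most $2N$.
\end{Def}

The next two lemmas depend on one observation. Let $\ell$ be a line of slope $\sigma$. The function $z - \sigma x$ decreases strictly along each ray. Replace a terminal part of a ray by another path along which $z-\sigma x$ decreases strictly, and which finishes below $\ell$. Then the number of times this strand cuts $\ell$ does not change.

\begin{Lem}
\label{braidlem}
Any braid can be added to the rays of an $N$-light diagram so that the result is $N$-light.
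\end{Lem}

\begin{proof}
Draw the braid below the compact part, using descending edges along which $|dz| > s\,|dx|$, and continue with vertical rays. For $|\sigma| \le s$ the function $z - \sigma x$ decreases along every new strand, so the same lines can be used.
\end{proof}

\begin{Lem}
\label{sumlem}
Let $T$ be a sum of tangles $T_1$ and $T_2$ which have $N$-light diagrams. If $T$ has at most $2N$ endpoints, then it has an $N$-light diagram.
\end{Lem}

\begin{proof}
Let $D_1$ and $D_2$ be the diagrams, with a common slope bound $s$. Suppose the summing disk meets the strings in $c$ points. Every mapping class of a punctured sphere is represented by a braid. So by Lemma~\ref{braidlem}, we may assume that $T$ is represented by placing $D_1$ to the left of $D_2$ and joining the last $c$ rays of $D_1$ to the first $c$ rays of $D_2$, without crossings.

Apply the shear $(x,z) \mapsto (x, z+(s+1)x)$ to $D_1$, and its inverse to $D_2$. The rays stay vertical. The lines which serve for $D_1$ now have slopes in $[1,2s+1]$, and those for $D_2$ have slopes in $[-2s-1,-1]$. Scale and translate the diagrams so that their compact parts, including the initial points of the rays, lie within $1/10$ of $(-1,0)$ and $(1,0)$ respectively. Cut off the $c$ pairs of rays at heights between $-1/4$ and $-1/8$, and join them by nested horizontal segments. Let $D$ be the resulting diagram of $T$.

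Consider a point $q = (x_0,z_0)$. If $z_0 < -1/4$, the horizontal line through $q$ meets only the rays of $D$, of which there are at most $2N$.

Suppose that $z_0 \geq -1/4$. By symmetry we may take $x_0 \le 0$. Choose a line $\ell$ through $q$, of slope $\sigma \in [1,2s+1]$, which $D_1$ cuts at most $2N$ times. On the part of $\ell$ with $x \geq 1/2$ we have $z \geq 1/4$, so all of $D_2$ lies strictly below $\ell$. Each altered ray of $D_1$ now goes down and then to the right until it reaches $D_2$, and $z - \sigma x$ decreases along this path. By the observation, $D$ cuts $\ell$ exactly as often as $D_1$ does. Hence $D$ is $N$-light, with slope bound $2s+1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $N = w(L)$. A trivial tangle with at most $N$ strings has a diagram in which each string rises to a single peak and falls again. Horizontal lines show that this diagram is $N$-light. By Lemma~\ref{sumlem} and induction, every tangle of width at most $N$ has an $N$-light diagram. In particular $L$ has one, with no rays.

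Lift this diagram to a polygonal link $K$ by choosing $y$-coordinates. A line in the $(x,z)$-plane lifts to a plane with the same cutting number. So every point of space lies on a plane of cutting number at most $2N$, and $u(L) \le N$.

For the other inequality, let $n = u(L)$. Some representative has empty $(n+1)$st hull, so Proposition~\ref{mainprop} gives $w(L) \le 4n-3$.
\end{proof}

We next translate the theorem into the language of diagrams. The \textit{tree-width} $\mathrm{tw}(L)$ of a knot is the least tree-width of the four-valent graph underlying one of its diagrams.

\begin{Coro}
\label{twcoro}
Every non-trivial knot $L$ satisfies
\[ \tfrac12\, u(L) - 1 \le \mathrm{tw}(L) \le 12\,u(L) - 10 . \]
\end{Coro}

\begin{proof}
A \textit{carving} of a graph is a trivalent tree whose leaves are the vertices of the graph. Each edge of the tree divides the vertices into two sets. The width of the carving is the largest number of edges of the graph which join two such sets. Let $c$ be the least width of a carving of a diagram of $L$. Bienstock~\cite{bien} showed that if a graph of maximum degree four has tree-width $k$, then the least width of its carvings lies between $\frac23(k+1)$ and $4(k+1)$. By the Main Theorem, it is therefore enough to check that $c = 2w(L)$.

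The diagram constructed above is built by adding single crossings and taking unions, and at each stage it has at most $2w(L)$ rays. Since $w(L) \geq 2$, this gives a carving of width at most $2w(L)$.

For the reverse inequality we follow~\cite{mpss}. Take a diagram with a carving of width $c$. Removing a nugatory crossing does not increase the width, so we may assume that the graph is loopless and 2-connected. Seymour and Thomas~\cite{st} proved that such a graph has a carving of least width in which both sets defined by each edge of the tree span connected subgraphs. Each of these sets is then cut off by a simple closed curve in the projection sphere, and determines a tangle with at most $c$ endpoints.

A leaf gives a trivial two-string tangle. At a trivalent vertex of the tree there are three connected sets. The edges between two of them are mutually parallel, because the third is connected. So the tangle determined by the union of two is a sum of their tangles. Finally, $L$ is a sum of the two tangles determined by any edge of the tree. Thus $2w(L) \le c$.
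\end{proof}

A planar graph with $m$ vertices has tree-width $O(\sqrt{m})$ by the separator theorem~\cite{lt}. So a knot with crossing number $m$ has hull number $O(\sqrt{m})$. By Izmestiev's bound, the $(p,p+1)$ torus knots attain this order of growth.

We can also say what causes the hull number to fall far below the bridge number $b(L)$.

\begin{Coro}
\label{bridgecoro}
Let $L$ be a non-trivial knot. Either
\[ u(L) \le b(L) \le 48\,u(L) - 36, \]
or the exterior of $L$ contains an essential planar meridional surface with at most $96\,u(L) - 72$ boundary components. The first alternative holds for every knot of tunnel number one.
\end{Coro}

\begin{proof}
We always have $u(L) \le w(L) \le b(L)$. It is proved in~\cite{mpss} that a knot with a diagram of tree-width at most $k$ either has bridge number at most $4k+4$, or has an essential planar meridional surface with at most $8k+8$ boundary components. By Corollary~\ref{twcoro} we may take $k = 12\,u(L)-10$. Gordon and Reid~\cite{gr} showed that knots of tunnel number one have no essential planar meridional surfaces.
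\end{proof}

Our last result shows that planes which are not all parallel to one line can do better than those used in Lemma~\ref{sumlem}.

\begin{Prop}
\label{tetprop}
For every $k \geq 1$ there is a link $L$ with $u(L) \le 3k+1$ and $w(L) \geq 4k$.
\end{Prop}

\begin{proof}
Let $\lambda_1, \dots, \lambda_4$ be the barycentric coordinates of a tetrahedron. In its corner $\lambda_i \geq 9/10$, place $3k$ arcs with endpoints on $\lambda_i = 9/10$, each having a single maximum of $\lambda_i$. Gather one leg of each arc into a bundle, and encircle this bundle by a group of $8k$ convex rings. Tilt the rings slightly, so that they occupy disjoint intervals of values of $\lambda_i$.

For each pair $\{i,j\}$, match $k$ arcs of corner $i$ with $k$ arcs of corner $j$. Join each matched pair into a circle by two straight segments in general position. Each of these $k$ circles links every ring in groups $i$ and $j$. Let $L$ be the type of the resulting link.

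Every point of space has $\lambda_i \geq 1/4$ for some $i$. The plane through it on which $\lambda_i$ is constant meets only the $3k$ circles which visit corner $i$, and at most one ring. Its cutting number is at most $6k+2$, so $u(L) \le 3k+1$.

Suppose that $w(L) < 4k$. Then $L$ is assembled from tangles whose boundary spheres each meet fewer than $4k$ components. The final tangle contains all $32k$ rings, and a trivial tangle contains no whole ring. Choose a tangle in the assembly which is minimal among those containing more than $20k$ whole rings. It is a sum, and fewer than $4k$ rings meet the summing disk. So one summand contains more than $8k$ whole rings, and at most $20k$. Let $S$ be its boundary sphere. There are more than $8k$ whole rings on each side of $S$.

Let $I$ and $J$ be the sets of groups which have a whole ring inside and outside $S$, respectively. Each has at least two elements, and together they contain all four groups. A circle which links whole rings on both sides of $S$ must meet $S$. This applies to the circles of any pair $\{i,j\}$ which meets both $I$ and $J$.

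There are at least four such pairs. This is clear if $I \cap J$ is empty. Otherwise take the three pairs containing some $i \in I \cap J$, and a pair which avoids $i$ and meets both $I \setminus \{i\}$ and $J \setminus \{i\}$. So $S$ meets at least $4k$ components, which is a contradiction.
\end{proof}

\end{document}
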